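\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\bC}{{\bf C}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bdy}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\vphi}{\varphi}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof#1:\ }}
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\it #1.}\ }

\title{Symplectic rational blowdowns of elliptic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the symplectic rational blowdown to infinitely many configurations of
spheres that do not resolve a rational singularity. Among the configurations
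obtained by blowing up a simply connected elliptic fiber at regular points, we
find exactly which can be blown down: there are four isolated cases and six
infinite families. The rational balls are Liouville and cannot be Stein. We also
blow down an infinite family of non-rational star-shaped configurations, and
observe that no configuration of arithmetic genus greater than one can be blown
down.
\end{abstract}

Which configurations of surfaces in a symplectic $4$-manifold can be traded for a
rational homology ball without losing the symplectic structure? Fintushel and
Stern~\cite{FS2} introduced this surgery for certain chains of spheres, and
Symington proved that it is symplectic, first for their chains~\cite{Sy1} and then
for all the chains that resolve Wahl singularities~\cite{Sy2}. Work of Gay and
Stipsicz~\cite{GS} and of Park and Stipsicz~\cite{PS} later settled the gluing for
every negative definite configuration. What remains is to decide when the link of
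the corresponding surface singularity has a symplectic filling that is a rational
ball.

The main source of such fillings has been smoothings with Milnor number zero.
Stipsicz, Szab\'o and Wahl~\cite{SSW} constructed star-shaped families, and Bhupal
and Stipsicz~\cite{BS} completed the star-shaped list. Wahl's conjecture that there
are no other smoothings of this kind was proved recently~\cite{BPSS,PSh}. The
symplectic list is longer: Beke, Plamenevskaya and Starkston~\cite{BPS} found Stein
rational balls for a family of graphs that are not star-shaped. All of these
configurations resolve {\em rational} singularities. For smoothings this is
forced~\cite{SSW}.

In this paper we carry the blowdown beyond rational singularities. The first class
to consider consists of the Kodaira singularities~\cite{Ka}, which are obtained from
singular fibers of elliptic fibrations and are minimally elliptic in the sense of
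Laufer~\cite{La}. For these, Theorem~\ref{main.thm} gives a complete answer: the
blowdown exists if and only if the lattice obstruction of~\cite{SSW} vanishes, and
this happens for four graphs and six infinite families. Theorem~\ref{star.thm} adds
an infinite family of star-shaped graphs with three legs, none of which is rational
and so none of which is on the Bhupal--Stipsicz list. All our examples have
arithmetic genus one, and by Proposition~\ref{genus.prop} this is the largest
possible value. We do not classify all negative definite graphs; see
Question~\ref{last.q}.

The idea behind Theorem~\ref{main.thm} is that each link on the list is a single
Legendrian surgery away from the link of a cusp singularity whose monodromy has an
orientation reversing square root. Such a cusp link bounds a symplectic rational
homology circle, and the $2$-handle turns the circle into a ball. In the smooth
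category this way of making rational balls goes back to Fintushel and Stern's ball
for $\Sigma(2,3,7)$~\cite{FS1}; see also Simone~\cite{Si}. Our rational circles are
quotients of the Liouville domains of Mitsumatsu~\cite{Mi} and Geiges~\cite{Ge}. For
other strong fillings of cusp and triangle singularity links, see Kasuya and
Oba~\cite{KO}. The surgery itself comes from an identity between two monodromies of
a punctured torus, equation~(\ref{key.eq}).

The results are stated in Section~\ref{blowdown.sec}. Section~\ref{mono.sec}
explains how a monodromy determines a contact manifold, Section~\ref{model.sec}
contains three models, and the proofs are in Section~\ref{proof.sec}.

The {\em weight} of a surface is minus its self-intersection. We write $t_\gamma$ for
the right-handed Dehn twist about $\gamma$, and compose maps from right to left.

\section{The blowdown of a Kodaira configuration} \label{blowdown.sec}

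A {\em configuration} in a symplectic $4$-manifold $(M,\om)$ is a connected union $C$
of closed embedded symplectic surfaces whose intersection matrix $Q$ is negative
definite, and any two of which meet $\om$-orthogonally in at most one point. Its
graph $\Gamma$ is the resolution graph of a normal surface singularity. We write
$Y_\Gamma$ for the link with its Milnor fillable contact structure, which depends only
on $\Gamma$~\cite{CNP}.

\begin{defn}
A {\bf symplectic rational blowdown} of $(M,\om)$ along $C$ is a manifold
$\widetilde M=(M-{\rm int}\,U)\cup W$, where $U$ is a closed regular neighborhood of
$C$ and $W$ is a rational homology ball, with a symplectic form that equals $\om$ on
$M-{\rm int}\,U$.
\end{defn}

The following local result reduces existence to a filling problem.

\begin{prop}[{\cite[Theorem 1.2]{GS}, \cite[Corollary 3.3]{PS}}] \label{nbhd.prop}
Every configuration with graph $\Gamma$ has arbitrarily small regular neighborhoods
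whose boundary is $\om$-convex and contactomorphic to $Y_\Gamma$.
\end{prop}

Take an elliptic fiber of type $II$, $III$, $IV$, $I_j^*$, $IV^*$, $III^*$ or $II^*$.
Blow up one or more distinct points of it at which the fibration is a submersion, and
pass to the proper transform. For the first three types, also blow up the singular
point minimally to get normal crossings, and include these new curves. We call the
resulting negative definite trees of spheres {\em Kodaira graphs}. They are of three
kinds.
\begin{itemize}
\item Types $II$, $III$, $IV$ give the graphs $T(p,q,r)$ with
$\frac1p+\frac1q+\frac1r<1$, in which a vertex of weight $1$ is joined to leaves of
weights $p,q,r$.
\item Type $I_j^*$ gives the graphs $H_j(p,q;r,s)$ of Figure~\ref{H.fig}, with
$p,q,r,s\ge2$ not all equal to $2$.
\item The other types give graphs in which a vertex of weight $2$ has three neighbors
of weight $2$.
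\end{itemize}
The fiber gives a positive cycle of arithmetic genus one, so no Kodaira graph is
rational.

\begin{figure}[h]
\begin{center}
\begin{picture}(240,70)
\put(30,60){\circle*{4}}\put(30,10){\circle*{4}}
\put(30,60){\line(1,-1){25}}\put(30,10){\line(1,1){25}}
\put(55,35){\circle*{4}}\put(90,35){\circle*{4}}
\put(55,35){\line(1,0){50}}\put(113,32){$\cdots$}\put(135,35){\line(1,0){50}}
\put(150,35){\circle*{4}}\put(185,35){\circle*{4}}
\put(185,35){\line(1,1){25}}\put(185,35){\line(1,-1){25}}
\put(210,60){\circle*{4}}\put(210,10){\circle*{4}}
\put(18,58){$p$}\put(18,8){$q$}\put(217,58){$r$}\put(217,8){$s$}
\put(55,42){$2$}\put(88,42){$2$}\put(148,42){$2$}\put(180,42){$2$}
\end{picture}
\end{center}
\caption{The graph $H_j(p,q;r,s)$, $j\ge0$. The central chain has $j+1$ vertices.}
\label{H.fig}
\end{figure}

Let $K$ be the canonical class of a graph $\Gamma$, the rational cycle determined by
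the adjunction formula, and let $\nu$ be the number of vertices. Call $\Gamma$
{\em diagonal} if its lattice embeds in $\bZ^\nu$, with basis
$\eps_i\cdot\eps_k=-\delta_{ik}$, in such a way that $K=\sum\eps_i$. This is the
condition studied in~\cite{SSW}.

\begin{thm} \label{main.thm}
For a Kodaira graph $\Gamma$ the following are equivalent.
\begin{itemize}
\item[(a)] Every configuration with graph $\Gamma$ has a symplectic rational blowdown,
with $U$ as small as desired and $W$ a Liouville filling of $Y_\Gamma$.
\item[(b)] Some configuration with graph $\Gamma$ has a symplectic rational blowdown.
\item[(c)] $\Gamma$ is diagonal.
\item[(d)] $\Gamma$ is one of $T(2,3,7)$, $T(2,4,6)$, $T(3,3,6)$, $T(4,4,4)$, or, for
some $j\ge0$, one of
\[
\begin{array}{lll}
H_j(2,3;6+j,2), & H_j(2,6;3+j,2), & H_j(3,6;2+j,2),\\[2pt]
H_j(2,4;4+j,3), & H_j(4,4;2+j,3), & H_j(3,3;3+j,4).
\end{array}
\]
\end{itemize}
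In any such blowdown the map $H_1(\bdy W;\bZ)\to H_1(W;\bZ)$ is not onto, so $W$ has
no Stein structure. If $M$ is closed and $\alpha$ is the vector of areas of the
spheres, then ${\rm vol}\,\widetilde M={\rm vol}\,M-\frac12\alpha^TQ^{-1}\alpha$.
\end{thm}

\begin{thm} \label{star.thm}
For $n\ge2$, let $\Gamma_n$ be the star-shaped tree of spheres with central weight $1$
and legs $(2)$, $(3)$ and $(8,2,\ldots,2,n)$, where the last leg is read from the
center and has $n+1$ vertices. Then statement (a) holds for $\Gamma_n$.
\end{thm}

The graph $\Gamma_n$ contains $T(2,3,8)$, so it is not rational. One cannot go further
than elliptic singularities:

\begin{prop} \label{genus.prop}
If a configuration has a symplectic rational blowdown, then its graph is diagonal and
every integral cycle on it has arithmetic genus at most one.
\end{prop}

\section{Framed monodromies} \label{mono.sec}

Let $F$ be an oriented torus and $P\subset F$ a nonempty finite set with a tangent
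direction chosen at each point. A {\em framed monodromy} is an orientation preserving
diffeomorphism $\vphi$ of $F$ that permutes $P$ and the directions, taken up to isotopy
through such maps. In the torus bundle with first return map $\vphi$, the set $P$
sweeps out a framed link. Let $Y(\vphi)$ be the result of surgery on this link.

The cores of the surgery solid tori form the binding of a rational open book with page
$F-P$. An orbit of $m$ points gives a binding component along which $m$ boundary
circles of the page come together. Every rational open book supports a contact
structure, unique up to isotopy~\cite[Theorem 1.7]{BEV}. Thus $Y(\vphi)$ is a contact
manifold that depends only on the conjugacy class of $\vphi$.

Suppose $f:N\to D$ is an elliptic fibration over a closed disk, regular over $\bdy D$.
Suppose $\Delta\subset N$ is a union of disjoint embedded holomorphic disks, each a
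branched cover of $D$ with no branching over $\bdy D$. Give $\bdy\Delta$ the framing
that extends over $\Delta$. This defines a framed monodromy $\vphi(N,\Delta)$ up to
conjugacy, and $Y(\vphi(N,\Delta))$ is the boundary of the complement of a tubular
neighborhood of $\Delta$.

\begin{lem} \label{link.lem}
Assume that $0$ is the only possible critical value of $f$ and of $f|_\Delta$, and that
$f^{-1}(0)=C\cup G_1\cup\cdots\cup G_e$. Here $C$ is a connected negative definite
curve, and the $G_i$ are disjoint smooth rational curves of the same multiplicity $m$,
each meeting $C$ transversally in one point. Assume that
$\Delta=\Delta_1\cup\cdots\cup\Delta_e$, where $\Delta_i$ meets $f^{-1}(0)$ only in one
point of $G_i-C$, transversally. Then $Y(\vphi(N,\Delta))$ is the contact link of the
singularity obtained by contracting $C$.
\end{lem}

\pf{}
After shrinking $D$, the complement of a tubular neighborhood of $\Delta$ is a regular
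neighborhood of $C$. Its boundary is the link, and our rational open book is the Milnor
fibration $\arg f$. We must check that it supports the Milnor fillable structure.

Away from the singular point the divisor of $f$ is $m\sum G_i$. So the normalization of
$\{g^m=f\}$ is a cyclic cover unramified away from that point, and it is connected
because the Milnor fiber of $f$ is. On the cover $g$ has an isolated singularity. By
\cite[Proposition 3.3 and Theorem 3.9]{CNP}, the open book $\arg g$ supports the
pullback of the Milnor fillable structure. Average the Reeb field of an adapted contact
form over the deck group. The average is a contact vector field positively transverse to
the contact planes, hence the Reeb field of an invariant contact form. It is still
positively tangent to the binding and positively transverse to the pages. This form
descends to one adapted to $\arg f$.
\done

\begin{lem} \label{handle.lem}
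Let $\vphi$ be a framed monodromy.
\begin{itemize}
\item[(i)] If a simple closed curve $\gamma\subset F-P$ does not separate $F$, then
$Y(\vphi t_\gamma)$ is obtained from $Y(\vphi)$ by Legendrian surgery on a knot.
\item[(ii)] If $\psi$ is supported in a one-holed torus $\Sigma\subset F-P$, there is a
Liouville cobordism from the disjoint union of $Y(\vphi)$ and the ordinary open book
$(\Sigma,\psi)$ to $Y(\vphi\psi)$. It is formed by attaching $\Sigma\times D^2$ along a
thickened copy of $\Sigma$ in each component.
\end{itemize}
\end{lem}

\pf{}
These facts are familiar for ordinary open books, and the constructions take place away
from the binding. Let $F^\circ$ be $F$ minus small disks about $P$. On the mapping torus
of $F^\circ$, the supported structure is given by a Thurston--Winkelnkemper form
$k\,dt+\beta_t$ with $k$ large. We may take $\beta_t$ to be a prescribed Liouville form
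$\beta$, standard near $\bdy F^\circ$, for $t$ in an interval $I$.

For (i), add a closed form supported in the interior so that $\beta$ vanishes on the
tangent vectors of $\gamma$. This is possible because $\gamma$ does not separate. Then
$\gamma$ is Legendrian with the page framing, and Legendrian surgery on it composes the
monodromy with $t_\gamma$.

For (ii), choose $\beta$ so that $\Sigma$ is a Liouville subdomain. Then $\Sigma\times I$
is a standard neighborhood of a Liouville hypersurface in the sense of Avdek~\cite{Av}.
Composing a monodromy with $\psi$ replaces such a product block by a twisted block, in
which $\beta_t$ runs from $\beta$ to $\psi^*\beta$ and whose top is glued by $\psi$. The
open book $(\Sigma,{\rm id})$ is the double of a product block with rounded corners, so
$(\Sigma,\psi)$ is the union of a product block and a twisted block. Hence removing a
product block from each of $Y(\vphi)$ and $(\Sigma,\psi)$ and gluing the remainders gives
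$Y(\vphi\psi)$. This is the Liouville connect sum, and the cobordism is that
of~\cite[Theorem 1.9]{Av}.
\done

We need one more operation. Suppose $P$ is a single orbit of $\vphi$, and let $e\ge1$.
Replace the framed knot swept out by $P$ with $e$ parallel copies, pushed off along the
framing, and lower the framing of each copy by one. Call the new framed monodromy
$\vphi^{(e)}$. The change takes place near $P$ and respects conjugacy, so
\begin{equation} \label{plus.eq}
(\vphi t_\gamma)^{(e)}=\vphi^{(e)}t_\gamma .
\end{equation}
If $\vphi=\vphi(N,\Delta)$ and $\Delta$ meets the reduced central fiber once,
transversally, then $\vphi^{(e)}$ is obtained by taking $e$ disjoint parallel copies of
$\Delta$ and blowing up the points where they meet that fiber.

\section{Model spaces} \label{model.sec}

From now on $F=\bR^2/\bZ^2$ with oriented coordinates $(x,y)$, and all marked points are
framed by the same constant direction. The letters $a$ and $b$ denote a vertical and a
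horizontal circle that miss the marked points. The twist $t_b$ shears to the right as $y$
increases.

\begin{example} \label{circle.ex} \rm
{\bf Rational circles.}
For $e\ge1$ let $Z_e$ be a cycle of $e$ rational curves with weights $(e+2,2,\ldots,2)$.
As usual, $Z_1$ means a nodal curve of self-intersection $-1$. Let $Z'$ be the cycle
$(3,3,3)$. We show that {\em the link of each of these cusp singularities has a Liouville
filling $V$ with the rational homology of a circle.}

Extend the weights $b_i$ of a cycle of length $k$ periodically, with $b_i=3$ for $Z_1$.
Starting from a basis $v_0,v_1$ of $\bZ^2$, define $v_i$ by $v_{i-1}+v_{i+1}=b_iv_i$, and
define $A\in SL(2,\bZ)$ by $Av_i=v_{i+k}$. For $Z_e$ we can take $v_i=(1,i)$ for
$0\le i\le e$. Then $v_{e+1}=(e+1,e^2+e+1)$ and
\[
A=\begin{pmatrix}1&e\\ e&e^2+1\end{pmatrix}=B_e^2,\qquad
B_e=\begin{pmatrix}0&1\\ 1&e\end{pmatrix}.
\]
For $Z'$ we get $A=(B_1^3)^2$. In all cases $A=B^2$, where $B\in GL(2,\bZ)$ has
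eigenvalues $\lambda>1$ and $-1/\lambda$. Blowing up a node inserts the vectors
$v_i+v_{i+1}$ and changes neither $A$ nor the link, so we may assume $k\ge3$.

The cotangent lift of $B$ acts symplectically on $T^*F=\bR^2\times F$. In suitable linear
coordinates its action on $\bR^2$ is $(\mu_1,\mu_2)\mapsto(\mu_1/\lambda,-\lambda\mu_2)$.
The $v_i$ span an open quadrant between the eigenlines of $A$, and we choose signs so that
the dual open quadrant is $\{\mu_1,\mu_2>0\}$. Put
\[
\widehat V=(\{\mu_1>0\}\times F)/B .
\]
This is a torus bundle over an open M\"obius band. The part where $\mu_2\ne0$ is
$(\{\mu_1,\mu_2>0\}\times F)/A$.

We now use a toric model as in~\cite{Sy1}. By negative definiteness there are $k$-periodic
numbers $z_i>0$ with $b_iz_i-z_{i-1}-z_{i+1}>0$. These differences are the affine edge
lengths of the $A$-invariant convex polygon
\[
R=\{\mu:\langle\mu,v_i\rangle\ge z_i\mbox{ for all }i\}\subset\{\mu_1,\mu_2>0\}.
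\]
The boundary reduction of $(R\times F)/A$ contains a configuration $C$ with the graph of
our cycle, and the complement of $C$ is $({\rm int}\,R\times F)/A\subset\widehat V$. The
rest of $\widehat V$ is a torus bundle $V_0$ over a compact M\"obius band. Let $U$ be a
neighborhood of $C$ as in Proposition~\ref{nbhd.prop}, and set
\[
V=V_0\cup(U-C)\subset\widehat V .
\]
This is a compact symplectic manifold with convex boundary $\bdy U$. It is homotopy
equivalent to $V_0$, hence to the mapping torus of $B$. Since $B$ fixes no nonzero class in
$H_1(F;\bQ)$ or $H_2(F;\bQ)$, the Wang sequence shows that $V$ is a rational homology
circle. Finally $H^2(V,\bdy V;\bR)=0$, so the Liouville form near $\bdy V$ extends to a
primitive of the symplectic form on $V$.
\end{example}

\begin{example} \label{multiple.ex} \rm
{\bf A multiple cycle.}
Let $m,e\ge1$. Let $\tau$ be a translation of $F$ of order $m$ with first coordinate $1/m$,
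and let $P$ be one of its orbits. We show that {\em $t_a^e\tau$ is the framed monodromy of a
fiber of type $I_e$ and multiplicity $m$, with a disk transverse to one component.}

Take the toric surface whose fan has rays $(i,1)$, $i\in\bZ$, with coordinates $(u,s)$ on
the open orbit. The function $s$ vanishes to order one on an infinite chain of rational
curves. Fix $0<s_0<1$, and let $N$ be the quotient of $\{|s|\le s_0\}$ by
\[
g(u,s)=(s^eu,\ \exp(-2\pi i/m)\,s).
\]
This map shifts the chain by $e$ places, so $f=s^m$ has central fiber of type $I_e$ and
multiplicity $m$. Let $\Delta$ be the image of $\{u=1\}$, an embedded disk.

The fiber $\{s=s_0\}/g^m$ meets $\Delta$ in $m$ points, one on each circle $|u|=s_0^{ek}$,
$0\le k<m$. The flow
\[
(u,s)\mapsto\bigl(u\exp(i\theta\log|u|/\log s_0),\ s\exp(i\theta)\bigr)
\]
on $\{|s|=s_0\}$ commutes with $g$ and with rotation of $u$. It preserves $\bdy\Delta$ and
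its push-offs by this rotation. So in coordinates where the rotation is vertical, the
framing is constant and the monodromy has the form $(x,y)\mapsto(x+1/m,\,y+h(x))$. It acts
on homology as $t_a^e$.

Conjugating by a translation and a vertical shear moves the marked points to $P$. The
monodromy is then the product of $\tau$ and twists, of total exponent $e$, about the $m$
vertical circles between consecutive points. Conjugation by one of these twists moves a unit
of exponent to a neighboring circle, so we can reach $t_a^e\tau$.

Blowing up $e$ points on one component turns $I_e$ into $Z_e$. By Lemma~\ref{link.lem},
\begin{equation} \label{cusp.eq}
Y\bigl((t_a^e\tau)^{(e)}\bigr)\mbox{ is the contact link of }Z_e .
\end{equation}
\end{example}

\begin{example} \label{additive.ex} \rm
{\bf Fibers of types $II$, $III$, $IV$.}
Let $N$ be a neighborhood of the normal crossing model of one of these fibers. A central
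curve $c$ of weight $1$ meets three curves of weights $p,q,r$. Let $E$ be the one of weight
$r$ and let $l$ be its multiplicity, so that $c$ has multiplicity $rl$. Let $e$ be the number
of components of the original fiber. There are six cases:
\[
\begin{array}{c|ccc|cc|c}
\mbox{type} & II & II & II & III & III & IV\\ \hline
e & 1&1&1&2&2&3\\
(p,q) & (2,3)&(2,6)&(3,6)&(2,4)&(4,4)&(3,3)\\
r & 6&3&2&4&2&3\\
l & 1&2&3&1&2&1
\end{array}
\]
The six families in Theorem~\ref{main.thm} are the graphs $H_j(p,q;r+j,e+1)$. Let $\Delta_0$
be a small disk transverse to $E$. We show that
\begin{equation} \label{base.eq}
\vphi(N,\Delta_0)=t_a^e\,\tau_0\,t_b ,
\end{equation}
where the marked points are $(0,i/l)$ and $\tau_0$ is translation by $(0,1/l)$.

Work in the relatively minimal fibration. Outside a Milnor ball it is a trivial bundle of $e$
disks, and inside the ball $f$ is $v^2-u^3$, $v^2-u^4$ or $uv(u+v)$. For small $\eta>0$ deform
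these functions to
\[
v^2-u^2(u+\eta),\qquad v^2-u^2(u+\eta)^2,\qquad uv(u+v-\eta).
\]
The fiber over $0$ becomes $I_e$. The Milnor number is $e+1$, so there is one further critical
point. It lies in the bounded region cut out by the real curve $f=0$, and its vanishing cycle
is the real oval in that region. This oval meets each of the $e$ vanishing cycles of the nodes
once.

If $l=1$, then $\Delta_0$ is a section outside the Milnor ball. The vanishing cycles of the
nodes are isotopic in the once-marked torus, and (\ref{base.eq}) follows.

If $l=2$, take $\Delta_0$ to be the proper transform of $\{u=0\}$. If $l=3$, take the proper
transform of $\{v=0\}$, and deform this disk to $\{v=\sqrt\eta\,u\}$. In passing to $N$ the disk
is blown up $l-1$ times. So its framing is given by a push-off that meets it with multiplicity
$l-1$ in the Milnor ball. On the disk the deformed function is $v^2$ or $-u^3$, which branches
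only over $0$. The ovals lie in $\{f<0,\ u<0\}$, where the disk has no real points. Hence the
framed monodromy is $\vphi_0$ followed or preceded by the twist about the oval, where $\vphi_0$
is the framed monodromy around $0$. The two orders are conjugate.

Near the node at the origin $f=z_+z_-$, with $z_\pm=v\pm u\sqrt{u+\eta}$ if $e=1$ and
$z_\pm=v\pm u(u+\eta)$ if $e=2$. Up to a unit, the disk is $z_-=z_+^{l-1}$. Multiplying this
unit by a constant near $1$ gives the required push-off. For small $t$ the marked points of
$f^{-1}(t)$ are therefore, up to a small isotopy, equally spaced on a circle
$|z_+|={\rm const}$. The map $\vphi_0$ turns this circle by $2\pi/l$, and the framing is constant
in the coordinate $\log z_+$.

Identify the circle with $\{x=0\}\subset F$. Then $\vphi_0\tau_0^{-1}$ is the identity near the
circle, so it is a power of $t_a$, and its action on homology shows that the power is $e$. Near
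the node the oval is one branch of the real hyperbola $z_+z_-=t$, so it crosses $\{x=0\}$ exactly
once. After conjugation by a power of $t_a$ it is horizontal. This proves (\ref{base.eq}).
\end{example}

\section{Proofs of the theorems} \label{proof.sec}

\pf{ of Proposition~\ref{genus.prop}}
We argue as in~\cite{SSW}. The boundary of $U$ is a rational homology sphere, and $U$ and $W$
have almost complex structures that agree near it. The number $c_1^2-2\chi-3\sigma$ depends only
on the boundary plane field~\cite{Go}. So $K^2-2(1+\nu)+3\nu=-2$, that is, $K^2=-\nu$.

By Donaldson's theorem~\cite{Do}, the closed negative definite manifold $U\cup(-W)$ has lattice
$\bZ^\nu$. The two canonical spin$^c$ structures glue, so $K$ is characteristic in this lattice.
Its $\nu$ coordinates are odd and their squares sum to $\nu$. After changing signs,
$K=\sum\eps_i$. A cycle $Z=\sum x_i\eps_i$ then has
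\begin{equation} \label{genus.eq}
p_a(Z)=1+\tfrac12(Z^2+K\cdot Z)=1-\tfrac12\sum x_i(x_i+1)\le1 .
\end{equation}
\done

\pf{ of Theorem~\ref{main.thm}}
Configurations with graph $\Gamma$ exist by symplectic plumbing, so (a) implies (b).
Proposition~\ref{genus.prop} shows that (b) implies (c).

\step{Step 1: (c) implies (d)}
For $T(p,q,r)$, the class $-K$ is twice the center plus the leaves, so $K^2=8-p-q-r$. Thus
$p+q+r=12$. The possible triples are $(2,3,7)$, $(2,4,6)$, $(2,5,5)$, $(3,3,6)$, $(3,4,5)$,
$(4,4,4)$, with determinants $1,4,5,9,13,16$. The determinant must be a square, which leaves the
four triples in (d).

By (\ref{genus.eq}), the class of a sphere has exactly one coordinate in $\{1,-2\}$ and all
others in $\{0,-1\}$. In particular a vertex of weight $2$ is $\eps_i-\eps_k$. Two such vertices
share one index if they are adjacent, and none otherwise. So a vertex of weight $2$ has at most
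two neighbors of weight $2$, and types $IV^*$, $III^*$, $II^*$ are excluded.

For $H_j$ we have $\nu=j+5$. Reading the central chain from the appropriate end, its vertices are
$\eps_i-\eps_{i+1}$ for $0\le i\le j$. The coordinates of a leaf with respect to
$\eps_0,\ldots,\eps_{j+1}$ are
\[
(k-1,k,\ldots,k)\quad\mbox{or}\quad(k-1,\ldots,k-1,k),
\]
according as it is attached to the first or the last vertex. Write $w\in\bZ^3$ for its remaining
coordinates. The four leaves plus twice the chain sum to $-K$. Hence the four values of $k$ sum to
$1$, and the four vectors $w$ sum to $(-1,-1,-1)$.

Always $k\le1$. A leaf with $k=1$ is $\eps_{j+1}+w$ with $w\in\{0,-1\}^3$, and two such leaves
cannot be orthogonal. So the values of $k$ are $0,0,0,1$, and the leaves are
\[
-\eps_0+w_1,\qquad -\eps_0+w_2,\qquad -\eps_0-\cdots-\eps_j+w_3,\qquad \eps_{j+1}+w_4 .
\]
In the Euclidean inner product, orthogonality of the leaves says that $w_1,w_2,w_3$ have pairwise
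products $-1$ and are orthogonal to $w_4$. Let $p-1$, $q-1$, $r-1$, $e$ be the squared lengths of
$w_1,\ldots,w_4$. Then the graph is $H_j(p,q;r+j,e+1)$, and $e\ge1$. The vectors $w_1,w_2,w_3$ lie
in the plane $w_4^\perp$, so their Gram determinant $pqr(1-\frac1p-\frac1q-\frac1r)$ vanishes. Also
$|\sum w_i|^2=3$. Therefore
\[
\frac1p+\frac1q+\frac1r=1,\qquad p+q+r+e=12 .
\]
The solutions are the six columns of the table in Example~\ref{additive.ex}.

\medskip
Steps 2--4 prove that (d) implies (a). Fix a column of the table and $j\ge0$, and put $n=r+j$ and
$m=nl$.

\step{Step 2: a monodromy for the link}
Contracting $E$ gives the quotient of $\bC^2$ by the scalar $r$-th roots of unity. We may choose
coordinates $(\xi,s)$ on this $\bC^2$ with $c=\{s=0\}$ and $f=s^{rl}$. Near $E$ we then have the
charts
\[
(z,w)=(s^r,\xi/s),\qquad (z',w')=(zw^r,1/w).
\]
Here $E$ is $\{z=0\}$ or $\{z'=0\}$, $c=\{w'=0\}$ and $f=z^l$. We may take $\Delta_0=\{w=0\}$. For
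a small constant $\kappa\ne0$, and after shrinking $D$, consider the disk
\[
\Delta=\{zw^n=\kappa\}=\{z'=\kappa\,w'^{\,j}\}.
\]
It covers $D$ with degree $m$, branched only over $0$.

Blow up $j+1$ times at the point where $\Delta$, or its proper transform, meets the central fiber.
Call the result $(N_1,\Delta_1)$. The first $j$ centers are nodes of the fiber lying on $E$, and the
last is a smooth point. So $c$ and the first $j$ exceptional curves form a chain of $j+1$ curves of
weight $2$. Its last curve meets $E$, which now has weight $r+j$, and also the last exceptional
curve, which has weight $1$ and multiplicity $m$. The disk $\Delta_1$ is transverse to the latter
curve. Put $\vphi=\vphi(N_1,\Delta_1)$. The $e$ further blowups that define $\vphi^{(e)}$ raise that
weight to $e+1$, so Lemma~\ref{link.lem} gives
\begin{equation} \label{H.eq}
Y(\vphi^{(e)})=Y_\Gamma,\qquad\Gamma=H_j(p,q;r+j,e+1).
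\end{equation}

To compute $\vphi$, note that for small $\eta\ne0$ the disk
\[
\{z(w-\eta)^n=\kappa\}=\{z'=\kappa\,w'^{\,j}(1-\eta w')^{-n}\}
\]
meets $\Delta$ only at $w'=0$, with multiplicity $j+1$. It becomes a disjoint push-off of
$\Delta_1$. Hence $\bdy\Delta_1$ is framed by a constant direction in the coordinate $w$, just as
$\bdy\Delta_0$ is. Moreover $\bdy\Delta_1$ lies in a solid torus
$\{|z|={\rm const},\ |w|\le{\rm const}\}$ with core $\bdy\Delta_0$. As $z$ goes once around, the $n$
roots of $zw^n=\kappa$ turn through $-2\pi/n$.

So $\vphi$ is obtained from (\ref{base.eq}) by replacing each marked point with a disk containing $n$
points:
\begin{equation} \label{cable.eq}
\vphi=t_a^e\,\tau_0\,t_b\,\rho .
\end{equation}
Here $\rho$ is supported in one of the disks. It moves the $n$ points one step clockwise while keeping
their framings parallel.

\step{Step 3: the monodromy identity}
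We claim that for some curve $\gamma$ that misses the marked points and does not separate $F$,
\begin{equation} \label{key.eq}
\vphi\mbox{ is conjugate to }t_a^e\,\tau\,t_\gamma ,
\end{equation}
where $\tau$ is translation by $(1/m,1/l)$ and the marked points are an orbit of $\tau$. Every motion
of marked points below is a translation near each point, so it preserves the constant framing.

Stretch the $l$ disks horizontally into thin neighborhoods of the segments
$[\frac1n,1]\times\{\frac il\}$, so that the marked points become $(\frac kn,\frac il)$. The circles
\[
a=\{x=\tfrac1n-\tfrac1{2m}\},\qquad b=\{y=-\tfrac1{2l}\}
\]
miss these disks. Let $\rho$ act in the disk on the row $y=0$. It moves the first $n-1$ points one
step to the right, and carries the last point back to $(\frac1n,0)$ underneath the others.

Let $\sigma(x,y)=(x+\chi(y)/n,\,y)$, where $\chi$ equals $1$ near $y=0$ and is supported in a thin
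strip. This moves the whole row $y=0$ one step to the right. Then $\rho\sigma^{-1}$ pushes the single
point $(\frac1n,0)$ once around $F$ to the left, passing under the rest of its row and above $b$.

Let $b'$ be a curve parallel to $b$ that passes over this point and under the rest of the row. The
annulus with lower boundary $b$ and upper boundary $b'$ contains no other marked point. The map
$t_b^{-1}t_{b'}$ turns the middle of this annulus once to the left, so
$\rho\sigma^{-1}=t_b^{-1}t_{b'}$. Thus
\begin{equation} \label{push.eq}
t_b\,\rho=t_{b'}\,\sigma=\sigma\,t_{\gamma_0},\qquad\gamma_0=\sigma^{-1}(b'),
\end{equation}
and $\vphi=t_a^e\,\tau_0\sigma\,t_{\gamma_0}$.

It remains to spread the shift $\sigma$ evenly over the $l$ rows. Let $h(x,y)=(x+d(y),y)$, where $d$ is
a periodic function equal to $(i-1)/m$ near $y=i/l$ for $1\le i\le l$. Under the obvious isotopy from
the identity to $h$, marked points move right by at most $\frac1n-\frac1m$, so none of them crosses
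$a$. Hence $ht_ah^{-1}=t_a$. On the other hand, $h\tau_0\sigma h^{-1}$ sends $(x,y)$ to
\[
\Bigl(x-d(y)+\frac{\chi(y)}n+d\bigl(y+\tfrac1l\bigr),\ y+\frac1l\Bigr).
\]
Near every row the horizontal displacement equals $1/m$; near $y=0$ it is $-\frac{l-1}m+\frac1n$.
Linear interpolation of the displacement therefore gives an isotopy to $\tau$ that is constant near the
marked points. These $m$ points form one orbit of $\tau$. This proves (\ref{key.eq}), with
$\gamma=h(\gamma_0)$.

\step{Step 4: the rational ball}
By (\ref{plus.eq}), (\ref{H.eq}) and (\ref{key.eq}), we have
$Y_\Gamma=Y((t_a^e\tau)^{(e)}t_\gamma)$. By (\ref{cusp.eq}) and Lemma~\ref{handle.lem}(i), this is the
result of one Legendrian surgery on the link of $Z_e$.

The four graphs $T(p,q,r)$ are simpler. In a column with $l=1$, equation (\ref{base.eq}) already has
the form (\ref{key.eq}) with $m=1$. Applying the operation $(\cdot)^{(e)}$ to it gives $T(p,q,r+e)$,
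which is $T(2,3,7)$, $T(2,4,6)$ or $T(3,3,6)$. For $T(4,4,4)$, take a fiber of type $IV$ with one
section through each component. The deformation in Example~\ref{additive.ex} writes its framed monodromy
as $\vphi_0t_b$, where $\vphi_0$ belongs to $I_3$ with one section through each component. Blowing up
once on each section gives $T(4,4,4)$ from the first fiber and $Z'$ from the second. So
Lemmas~\ref{link.lem} and~\ref{handle.lem}(i) apply again.

In every case, attach the corresponding Weinstein $2$-handle to the filling $V$ of
Example~\ref{circle.ex}. The result is a Liouville filling $W$ of $Y_\Gamma$ with $\chi(W)=1$ and
$b_3(W)=0$. Since $Y_\Gamma$ is a rational homology sphere, $b_1(W)=b_3(W)$. Hence $b_2(W)=0$ and $W$ is
a rational ball. Rescale $W$, add a piece of the symplectization, and glue it in place of the
neighborhood given by Proposition~\ref{nbhd.prop}. This proves (a).

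\step{Step 5: no ball is Stein}
Let $W$ be the ball in any symplectic rational blowdown along $\Gamma$. Suppose that
$H_1(\bdy W;\bZ)\to H_1(W;\bZ)$ is onto, as it would be for a Stein domain. Then the finite group
$H^2(W,\bdy W;\bZ)$ vanishes, by the universal coefficient theorem.

Choose an elliptic surface $S\to\bC P^1$ with a section, a fiber of the type underlying $\Gamma$, and odd
holomorphic Euler characteristic $k$. A general Weierstrass equation of large degree with a prescribed
jet at one point will do. Then $K_S=(k-2)[F]$ and $\sigma(S)=-8k$. Blow up to get a surface $S'$ that
contains a curve $C$ with graph $\Gamma$. Modulo components of $C$, the exceptional curves outside $C$
sum to $[F]$, and each has coefficient one in $K_{S'}-K_S$. So $K_{S'}=(k-1)[F]+K$, where $K$ is the
canonical class of $\Gamma$, an integral cycle. In particular $K_{S'}^2=-\nu$, so $\nu$ blowups were made.

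Replace a neighborhood $U$ of $C$ by $W$ to get a closed manifold $X$ of signature $-8k$. It is almost
complex, because $U$ retracts to a wedge of $2$-spheres and so an almost complex structure on it is
determined up to homotopy by $c_1$. The class $K_X-(k-1)[F]$ restricts to zero on $S'-U$. It therefore
comes from $H^2(W,\bdy W;\bZ)=0$. As $k-1$ is even, $X$ is spin. This contradicts Rokhlin's theorem.

\step{Step 6: the volume}
Choose a primitive $\beta$ of $\om$ near $\bdy U$. It extends to a primitive over $W$. On $U$ it defines a
relative class whose square is $\alpha^TQ^{-1}\alpha$. By Stokes' theorem,
\[
\int_W\om^2=\int_{\bdy U}\beta\wedge d\beta,\qquad
\int_U\om^2=\int_{\bdy U}\beta\wedge d\beta+\alpha^TQ^{-1}\alpha .
\]
Subtracting and dividing by $2$ gives the formula.
\done

\pf{ of Theorem~\ref{star.thm}}
Start with the first column of the table, and blow up the point where the section $\Delta_0$ meets $E$.
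Now $E$ has weight $7$, and $\Delta_0$ meets a new curve $E_1$ of weight $1$ and multiplicity $1$. The
framed monodromy becomes $t_\delta t_at_b$, where $\delta$ encircles the marked point.

Repeat Step 2 with $E_1$ and $E$ in the roles of $E$ and $c$, taking $r=l=1$ and $j=n-1$. After the $j+1$
blowups, the central fiber consists of a curve with graph $\Gamma_n$ and the last exceptional curve. By
Lemma~\ref{link.lem} and (\ref{push.eq}),
\[
Y_{\Gamma_n}=Y(t_\delta t_at_b\rho)=Y(\tau\,t_{\gamma_0}\cdot t_\delta t_a).
\]
Here $\delta$ bounds a disk containing all $n$ marked points, and $\sigma$ has been isotoped to the
translation $\tau$ by $(1/n,0)$.

Let $F^\circ$ be $F$ minus equal disks about the marked points, with a $\tau$-invariant Liouville form. The
quotient of $F^\circ\times D^2$ by the free action of $(\tau,\exp(-2\pi i/n))$ is a Liouville filling of
$Y(\tau)$. It is homotopy equivalent to a one-holed torus. By Lemma~\ref{handle.lem}(i), adding a
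$2$-handle gives a Liouville filling $W_0$ of $Y(\tau t_{\gamma_0})$ with $\chi(W_0)=0$ and $b_3(W_0)=0$.

The map $t_\delta t_a$ is supported in a one-holed torus $\Sigma$ with boundary parallel to $\delta$. By
(\ref{cusp.eq}) with $m=e=1$, the open book $(\Sigma,t_\delta t_a)$ is the link of $Z_1$, so it bounds the
rational circle $V$. Joining $W_0$ and $V$ as in Lemma~\ref{handle.lem}(ii) gives a Liouville filling $W$
of $Y_{\Gamma_n}$. Up to homotopy, the joining adds one $1$-cell and two $2$-cells. So $\chi(W)=1$ and
$b_3(W)=0$, and we finish as in Step 4.
\done

\begin{question} \label{last.q} \rm
By Proposition~\ref{genus.prop}, only rational and elliptic graphs can be blown down, but
Theorem~\ref{main.thm} decides the matter only for Kodaira graphs. Suppose that the minimal normal crossing
resolution graph of a minimally elliptic singularity has a symplectic rational blowdown. Must it be one of
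the graphs in Theorem~\ref{main.thm}?
\end{question}

\begin{thebibliography}{99}

\bibitem{Av} R. Avdek, {\em Liouville hypersurfaces and connect sum cobordisms},
J. Symplectic Geom. 19 (2021); arXiv:1204.3145.

\bibitem{BEV} K. Baker, J. Etnyre and J. Van Horn-Morris, {\em Cabling, contact structures and
mapping class monoids}, J. Differential Geom. 90 (2012); arXiv:1005.1978.

\bibitem{BPSS} M. Beke, H. Park, D. Shin and A. Stipsicz, {\em Normal complex surface
singularities with rational homology disk smoothings}, arXiv:2610.20991.

\bibitem{BPS} M. Beke, O. Plamenevskaya and L. Starkston, {\em An unexpected rational blowdown},
arXiv:2510.00115.

\bibitem{BS} M. Bhupal and A. Stipsicz, {\em Weighted homogeneous singularities and rational
homology disk smoothings}, Amer. J. Math. 133 (2011).

\bibitem{CNP} C. Caubel, A. N\'emethi and P. Popescu-Pampu, {\em Milnor open books and Milnor
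fillable contact 3-manifolds}, Topology 45 (2006); arXiv:math/0409160.

\bibitem{Do} S. Donaldson, {\em The orientation of Yang--Mills moduli spaces and 4-manifold
topology}, J. Differential Geom. 26 (1987).

\bibitem{FS1} R. Fintushel and R. Stern, {\em A $\mu$-invariant one homology 3-sphere that bounds
an orientable rational ball}, Contemp. Math. 35 (1984).

\bibitem{FS2} R. Fintushel and R. Stern, {\em Rational blowdowns of smooth 4-manifolds},
J. Differential Geom. 46 (1997).

\bibitem{GS} D. Gay and A. Stipsicz, {\em Symplectic surgeries and normal surface singularities},
Algebr. Geom. Topol. 9 (2009).

\bibitem{Ge} H. Geiges, {\em Examples of symplectic 4-manifolds with disconnected boundary of
contact type}, Bull. London Math. Soc. 27 (1995).

\bibitem{Go} R. Gompf, {\em Handlebody construction of Stein surfaces}, Ann. of Math. 148 (1998).

\bibitem{Ka} U. Karras, {\em On pencils of curves and deformations of minimally elliptic
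singularities}, Math. Ann. 247 (1980).

\bibitem{KO} N. Kasuya and T. Oba, {\em Every cusp singularity link admits infinitely many strong
symplectic fillings}, arXiv:2607.01991.

\bibitem{La} H. Laufer, {\em On minimally elliptic singularities}, Amer. J. Math. 99 (1977).

\bibitem{Mi} Y. Mitsumatsu, {\em Anosov flows and non-Stein symplectic manifolds},
Ann. Inst. Fourier 45 (1995).

\bibitem{PSh} H. Park and D. Shin, {\em Positivity of Wahl defects and specialization of reflexive
powers of the canonical sheaf}, arXiv:2610.21092.

\bibitem{PS} H. Park and A. Stipsicz, {\em Smoothings of singularities and symplectic surgery},
J. Symplectic Geom. 12 (2014); arXiv:1211.6830.

\bibitem{Si} J. Simone, {\em Using rational homology circles to construct rational homology balls},
Topology Appl. 291 (2021).

\bibitem{SSW} A. Stipsicz, Z. Szab\'o and J. Wahl, {\em Rational blowdowns and smoothings of
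surface singularities}, J. Topol. 1 (2008).

\bibitem{Sy1} M. Symington, {\em Symplectic rational blowdowns}, J. Differential Geom. 50 (1998);
arXiv:math/9802079.

\bibitem{Sy2} M. Symington, {\em Generalized symplectic rational blowdowns},
Algebr. Geom. Topol. 1 (2001).

\end{thebibliography}

\end{document}
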